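\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hu}{{\mathcal H}^1}
\newcommand{\as}{{\mathcal A}}
\newcommand{\ts}{{\mathcal T}}
\newcommand{\xs}{{\mathcal X}}
\newcommand{\zs}{{\mathcal Z}}
\newcommand{\Es}{{\mathcal E}}
\newcommand{\tb}{{\bf T}}
\newcommand{\rb}{{\bf R}}
\newcommand{\dD}{\partial_D\Omega}
\newcommand{\dN}{\partial_N\Omega}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\spt}{spt}

\title[Finite elements for brittle fracture: a short proof]
{A short proof of the convergence of discontinuous finite elements
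for quasi-static brittle fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Giacomini and Ponsiglione on the
approximation of quasi-static crack growth in anti-planar shear by
discontinuous piecewise affine functions. Discrete competitors are obtained by
interpolating small translates of a given competitor, one on each side of the
crack. The proof uses only the basic theory of $SBV$ functions. The time step
$\delta$, the mesh size $\eps$ and the adaptivity parameter $a$ tend to zero
together, subject only to $\eps/a^3\to0$.
\end{abstract}

\maketitle
{\small \tableofcontents}

\section{Introduction}
\label{intr}

This paper gives a new proof of the theorem of Giacomini and Ponsiglione
\cite[Theorem 1.1]{GP} on the finite element approximation of the
Francfort--Marigo model of brittle fracture \cite{FM}. For anti-planar shear,
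solutions of the model were constructed by Dal Maso and Toader \cite{DT} among
planar cracks with a bounded number of components, and by Francfort and Larsen
\cite{FL} without topological restrictions. We begin with the formulation of
\cite{FL}.

Let $\Om\subseteq\R^2$ be a bounded polygonal open set with Lipschitz boundary,
let $\dD$ be relatively open in $\partial\Om$, and let
$\dN:=\partial\Om\setminus\dD$. We write $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2$. The
crack of a displacement $v\in SBV(\Om)$ relative to a boundary datum
$h\in H^1(\Om)$ is
$$
S^h(v):=S_v\cup\{x\in\dD\,:\,v(x)\ne h(x)\},
$$
where $S_v$ is the jump set and boundary values are traces. A
{\it quasi-static evolution} relative to $g\in W^{1,1}([0,1];H^1(\Om))$ is a map
$t\mapsto(u(t),\Gamma(t))$, with $u(t)\in SBV(\Om)$, such that:
\begin{itemize}
\item[(1)] $S^{g(t)}(u(t))\subseteq\Gamma(t)$ up to an $\hu$-null set, and for
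some countable dense set $D\subseteq[0,1]$ containing $0$
\begin{equation}
\label{crack}
\Gamma(t)=\bigcup_{s\in D,\ s\le t}S^{g(s)}(u(s));
\end{equation}
\item[(2)] $u(0)$ minimizes $\|\nabla v\|^2+\hu(S^{g(0)}(v))$ in $SBV(\Om)$, and
for all $t\in[0,1]$ and $v\in SBV(\Om)$
\begin{equation}
\label{stab}
\|\nabla u(t)\|^2\le\|\nabla v\|^2+\hu\big(S^{g(t)}(v)\setminus\Gamma(t)\big);
\end{equation}
\item[(3)] the total energy $\Es(t):=\|\nabla u(t)\|^2+\hu(\Gamma(t))$ satisfies
for all $t\in[0,1]$
\begin{equation}
\label{balance}
\Es(t)=\Es(0)+2\int_0^t\langle\nabla u(s),\nabla\dot g(s)\rangle\,ds.
\end{equation}
\end{itemize}

The scheme of \cite{GP} is built on the adaptive triangulations of Negri
\cite{N}. Fix $0<c_1<c_2$. For $\eps>0$ let $\rb_\eps$ be a conforming
triangulation of $\Om$ by closed triangles, each containing a disc of diameter
$c_1\eps$ and contained in a disc of diameter $c_2\eps$, such that $\dD$ is made
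of edges of $\rb_\eps$. Given $a\in\,]0,\frac12[$, choose on each edge $[p,q]$ a
{\it knot} $sp+(1-s)q$ with $s\in[a,1-a]$, and split each triangle into four by
joining its knots. Let $\ts_{\eps,a}$ be the family of the resulting
triangulations. The finite element space $\as_{\eps,a}$ consists of the
functions, possibly discontinuous, that are affine on each triangle of some
$\tb\in\ts_{\eps,a}$. We denote by $\as\mathcal F_\eps$ the space of continuous
functions that are affine on each triangle of $\rb_\eps$.

Given $\delta>0$, let $t_i:=\min\{i\delta,1\}$ for
$0\le i\le\lceil1/\delta\rceil$. A {\it discrete evolution} relative to
$g_\eps:[0,1]\to\as\mathcal F_\eps$ is defined by $\Gamma^{-1}:=\emptyset$ and
\begin{equation}
\label{scheme}
u^i\in\mathop{\rm argmin}_{v\in\as_{\eps,a}}
\Big\{\|\nabla v\|^2+\hu\big(S^{g_\eps(t_i)}(v)\setminus\Gamma^{i-1}\big)\Big\},
\qquad
\Gamma^i:=\Gamma^{i-1}\cup S^{g_\eps(t_i)}(u^i).
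\end{equation}
Its value at time $t\in[0,1]$ is $(u^i,\Gamma^i)$, where $i$ is the largest index
with $t_i\le t$. We prove the following theorem.

\begin{theorem}
\label{main}
Let $g_\eps\to g$ strongly in $W^{1,1}([0,1];H^1(\Om))$, with
$g_\eps(t)\in\as\mathcal F_\eps$, $\|g_\eps(t)\|_\infty\le M$ and
$\|g(t)\|_\infty\le M$ for all $t$. Let
\begin{equation}
\label{regime}
\delta_n\to0,\qquad\eps_n\to0,\qquad a_n\to0,\qquad\eps_n/a_n^3\to0.
\end{equation}
Let $(u_n,\Gamma_n)$ be any discrete evolution with parameters
$\delta_n,\eps_n,a_n$ relative to $g_{\eps_n}$, and set
$\Es_n(t):=\|\nabla u_n(t)\|^2+\hu(\Gamma_n(t))$.

Then there are a subsequence and a quasi-static evolution $(u,\Gamma)$ relative
to $g$ such that, for every $t\in[0,1]$:
\begin{itemize}
\item[(a)] $\nabla u_n(t)\to\nabla u(t)$ strongly in $L^2(\Om;\R^2)$ and
$\hu(\Gamma_n(t))\to\hu(\Gamma(t))$;
\item[(b)] $\Es_n(t)\to\Es(t)$.
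\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{GP}, which gives the conclusion for some
unspecified sequences $\delta_n,\eps_n,a_n\to0$, and gives (a) at the continuity
points of $\hu(\Gamma(\cdot))$. The exceptional times were later removed in
\cite{GP2}, in the setting of nonlinear elasticity and again for unspecified
sequences, by means of the $\sigma^p$-convergence of \cite{DFT}.

The difficulty is to prove \eqref{stab}. A competitor $v$ jumps for free on
$\Gamma(t)$, whereas its discrete approximation jumps for free only on
$\Gamma_n(t)$. The usual remedy is the transfer of jump of
\cite[Theorem 2.1]{FL}, which is adapted to finite elements in \cite{GP,GP2} and,
for a different scheme, in \cite{CFS}. In \cite{GP} the crack is covered by small
squares. In each of them a level set of the discrete solution is modified so that
its boundary follows the mesh and stays in a thin strip, and the competitor,
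regularized by the density theorem of \cite{Co}, is reflected into the strip. The
estimates depend on $a$. Hence an auxiliary evolution is first constructed for
each $a$, and the limit $a\to0$ needs a second transfer of jump.

We use translations instead. Suppose that a part of the crack separates a set $E$
from its complement, and that the small vector $y$ points into $E$. The function
equal to $v(\cdot+y)$ on $E$ and to $v(\cdot-y)$ outside $E$ does not see the
jumps of $v$ on that part of the crack: each translate jumps on the side where it
is not used. After averaging in $y$, the length of the jumps that are seen becomes
an integral of areas. We may therefore replace $E$ by a discrete set $E_n$ that is
close to it merely {\it in measure}, and the position of $\partial E_n$ need not
be controlled. The same average makes nodal interpolation work for an arbitrary
competitor, so no regularization is needed. We use neither the theorems of
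\cite{FL} and \cite{Co} nor the $\Gamma$-convergence theorem of \cite{N}, and we
pass to the limit only once.

Several ingredients are borrowed. The choice of a level set by the coarea formula
is from \cite{FL}, and the placing of knots along a new crack is from \cite{N}.
Interpolating on a shifted grid, discarding the cells that meet the jump set, and
applying this rough approximation on the two sides of the main part of the jump is
the method of Chambolle \cite{Ch}; see also Gobbino \cite{Go}. Localizing and
translating is the classical way to approximate Sobolev functions up to the
boundary. The treatment of the time variable follows \cite{DT,FL,GP}. The new
step is the one-sided estimate of Lemma \ref{shift}, through which the shift
itself transfers the jump.

Section \ref{prel} collects the standard facts that we use. Section \ref{devol}
deals with the discrete evolution. In Section \ref{conv} we deduce Theorem
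\ref{main} from an approximation result for competitors, which is proved in
Section \ref{transf}.

\section{Preliminaries}
\label{prel}

{\it Basic notation.}
$B(x,r)$ is an open disc, $F_\rho$ is the open $\rho$-neighborhood of a set $F$,
and $|A|$ is the area of $A$. Interiors and boundaries are taken in $\R^2$.
Inclusions between jump sets and cracks are meant up to $\hu$-null sets. The
positive constants $c,C$ depend only on $c_1,c_2,\Om$, while $C'$ may also depend
on the sequences under consideration. They may change from line to line.

\medskip
{\it Special functions of bounded variation.}
Let $\xs$ be the space of those $w\in SBV(\Om)$ for which
\begin{equation}
\label{size}
\|w\|_\infty+\|\nabla w\|+\hu(S_w)
\end{equation}
is finite. We extend $w\in\xs$ by zero to a function in $SBV(\R^2)$, and use a
Borel representative that vanishes outside the support $\spt w$. We denote by
$J_w$ the set of jump points {\it of this extension}. Thus
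$$
S^h(v)=J_{v-h}\setminus\dN\qquad\text{whenever }v-h\in\xs.
$$
At each $x\in J_w$ there are a unit vector $\nu_w(x)$ and numbers $w^-(x)<w^+(x)$
such that the mean of $|w-w^\pm(x)|$ on
$\{x'\in B(x,r):\pm(x'-x)\cdot\nu_w(x)>0\}$ tends to $0$ with $r$. These are
Borel functions of $x$. We need two facts from \cite[Chapter 3]{AFP}.
\begin{itemize}
\item[-] {\it Rectifiability.} For every $\sigma>0$, $\hu$-almost all of $J_w$ is
covered by countably many rotated graphs of $\sigma$-Lipschitz functions
$\R\to\R$.
\item[-] {\it Slicing.} Let $p,q\in\R^2$. For almost every $y\in\R^2$ such that
the segment $[p,q]+y$ does not meet $J_w$,
\begin{equation}
\label{slice}
w(q+y)-w(p+y)=\int_0^1\nabla w\big(p+s(q-p)+y\big)\cdot(q-p)\,ds.
\end{equation}
\end{itemize}
We say that $w_n\to w$ in $\xs$ if $w_n\to w$ in $L^1$ and \eqref{size} is bounded
along the sequence. Ambrosio's theorem \cite[Theorems 4.7 and 4.8]{AFP} reads as
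follows.

\begin{theorem}
\label{ambrosio}
A sequence along which \eqref{size} is bounded has a subsequence converging in
$\xs$ to some $w\in\xs$. If $w_n\to w$ in $\xs$, then
$\nabla w_n\rightharpoonup\nabla w$ weakly in $L^2$, and
$\hu(V\cap J_w)\le\liminf_n\hu(V\cap J_{w_n})$ for every open $V\subseteq\R^2$.
\end{theorem}

\begin{lemma}
\label{union}
Let $K_n$ be Borel sets. For $r$ in a countable set, let $z^r_n\to z^r$ in $\xs$
with $J_{z^r_n}\subseteq K_n$. Then for every open $V\subseteq\R^2$
$$
\hu\Big(V\cap\bigcup_rJ_{z^r}\Big)\le\liminf_n\hu(V\cap K_n).
$$
If $K_n=K$ for all $n$ and $\hu(K)<\infty$, then $J_{z^r}\subseteq K$.
\end{lemma}

\begin{proof}
Take finitely many disjoint compact sets $F^r\subseteq V\cap J_{z^r}$. Theorem
\ref{ambrosio}, applied in disjoint neighborhoods of these sets inside $V$, gives
$\sum_r\hu(F^r)\le\liminf_n\hu(V\cap K_n)$. The inequality follows by inner
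regularity. For the last assertion, take a compact
$F\subseteq J_{z^r}\setminus K$ and $V=F_\rho$, and let $\rho\to0$.
\end{proof}

\medskip
{\it Triangulations.}
We call the triangles of $\rb_\eps$ {\it coarse}. The oscillation of a linear
function on a triangle is attained at two vertices. So for every coarse $T$ and
every $\xi\in\R^2$
\begin{equation}
\label{shape}
c_1\eps|\xi|\le\max\{|\xi\cdot(q-p)|\,:\,[p,q]\text{ an edge of }T\}.
\end{equation}

Every triangle of $\tb\in\ts_{\eps,a}$ has inradius at least $ca\eps$. Indeed, the
three corner triangles of a coarse $T$ each contain a copy of $T$ scaled by $a$.
The central one has area $(s_1s_2s_3+(1-s_1)(1-s_2)(1-s_3))|T|$, where the
$s_k\in[a,1-a]$ locate the knots in cyclic order. This is at least $a|T|/4$,
because two of the $s_k$ lie on the same side of $\frac12$.

In particular the edges of $\tb$ have length at least $ca\eps$. Hence, if $\Sigma$
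is a union of edges of $\tb$ and $Z(\Sigma)$ is the union of the coarse triangles
whose interior meets $\Sigma$, then
\begin{equation}
\label{broken}
|Z(\Sigma)|\le C\,\frac{\eps}{a}\,\hu(\Sigma).
\end{equation}

Finally, let $l$ be a side of any triangle $Q$ with inradius $r$, and let
$z\in W^{1,1}(\inte Q)$ have mean $z_Q$. Then
\begin{equation}
\label{trace}
\frac1{\hu(l)}\int_l|z-z_Q|\,d\hu
\le C\,\frac{{\rm diam}\,Q}{|Q|}\int_Q|\nabla z|\,dx
\le\frac Cr\int_Q|\nabla z|\,dx,
\end{equation}
by the trace and Poincar\'e inequalities on a fixed triangle and an affine change
of variables.

\medskip
{\it Outward vectors.}
A vector $e\in\R^2$, not necessarily of unit length, is {\it outward} for a compact
set $X\subseteq\Omb$ if, for all small $\tau>0$,
$$
p+y\notin X\qquad\text{whenever }p\in\partial\Om\text{ and }y\in B(\tau e,\tau).
$$
If $X\subseteq\Om$, every vector is outward. If $X\cap\partial\Om$ lies in an open
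side of $\Om$ with inner normal $\nu$, every $e$ with $e\cdot\nu\le-2$ is outward.
Near a vertex, $\Om$ has the form $\{x_2>k|x_1|\}$ for some $k\in\R$, and
$(0,-|k|-2)$ is outward for a small neighborhood of the vertex in $\Omb$. We can
therefore fix finitely many $\psi_l\in C^\infty_c(\R^2)$ with $\sum_l\psi_l=1$ on
$\Omb$ such that each set $\Omb\cap\spt\psi_l$ has an outward vector.

\section{The discrete evolution}
\label{devol}

In this section we check that the scheme is well defined and derive the usual a
priori estimates. Let $h\in\as\mathcal F_\eps$ and let $v$ be affine on the
triangles of $\tb\in\ts_{\eps,a}$. Up to finitely many points, $S^h(v)$ is a union
of closed edges of $\tb$, and we identify it with that union. Note also that
$v+h\in\as_{\eps,a}$.

\begin{proposition}
The minimum problems in \eqref{scheme} have solutions.
\end{proposition}

\begin{proof}
Let $h:=g_\eps(t_i)$ and let $(v_k)$ be a minimizing sequence. All triangulations
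in $\ts_{\eps,a}$ have the same combinatorial structure. Passing to a subsequence,
we may assume that the knots converge and that the list $L$ of the edges forming
$S^h(v_k)$ does not depend on $k$. The areas of the triangles are bounded from
below, so $\nabla v_k$ is uniformly bounded.

Group the triangles into classes connected through edges not in $L$. On a class
having a Dirichlet edge not in $L$, the $v_k$ are uniformly bounded. On any other
class they become so after subtracting constants, which creates no crack outside
$L$. Along a subsequence the affine pieces then converge to those of some
$v\in\as_{\eps,a}$. We have $\|\nabla v_k\|\to\|\nabla v\|$, and $S^h(v)$ consists
of edges in $L$. Since $\Gamma^{i-1}$ is closed, Fatou's lemma shows that
$\hu([p,q]\setminus\Gamma^{i-1})$ is lower semicontinuous in $(p,q)$. Hence $v$ is
a minimizer.
\end{proof}

\begin{remark}
In \cite[Proposition 3.1]{GP} the bound $\|u^i\|_\infty\le\|g_\eps(t_i)\|_\infty$
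is derived by truncating nodal values. On an obtuse triangle this operation can
increase the Dirichlet integral, so we do not rely on that bound. Theorem
\ref{main} applies to all minimizers, whether they satisfy it or not.
\end{remark}

From now on we are in the setting of Theorem \ref{main}. We write
$\as_n:=\as_{\eps_n,a_n}$ and $\ts_n:=\ts_{\eps_n,a_n}$, and we set
$g_n(t):=g_{\eps_n}(t_i)$, where $i$ is the largest index with $t_i\le t$. Then
$g_n(t)\to g(t)$ in $H^1(\Om)$, uniformly in $t$.

\begin{proposition}
\label{apriori}
The energies $\Es_n(t)$ are bounded uniformly in $n$ and $t$. For all $t$ and all
$v\in\as_n$
\begin{equation}
\label{dstab}
\|\nabla u_n(t)\|^2\le\|\nabla v\|^2+\hu\big(S^{g_n(t)}(v)\setminus\Gamma_n(t)\big).
\end{equation}
Moreover there is $o_n\to0$ such that for all $t$
\begin{equation}
\label{denergy}
\Es_n(t)\le\Es_n(0)+2\int_0^t\langle\nabla u_n(s),\nabla\dot g(s)\rangle\,ds+o_n.
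\end{equation}
\end{proposition}

\begin{proof}
Inequality \eqref{dstab} follows from \eqref{scheme}: subtract
$\hu(\Gamma^i\setminus\Gamma^{i-1})$ from both sides of the minimality inequality.
Comparison with the boundary datum shows that $\|\nabla u_n(t)\|$ and $\Es_n(0)$
are bounded. Let $G_i:=\int_{t_i}^{t_{i+1}}\nabla\dot g_{\eps_n}\,ds$. Testing step
$i+1$ with $u_n(t_i)+g_n(t_{i+1})-g_n(t_i)$ gives
$$
\Es_n(t_{i+1})\le\Es_n(t_i)+2\langle\nabla u_n(t_i),G_i\rangle+\|G_i\|^2.
$$
We sum over $i$. Since $\nabla\dot g_{\eps_n}\to\nabla\dot g$ in $L^1([0,1];L^2)$,
we have $\max_i\int_{t_i}^{t_{i+1}}\|\nabla\dot g_{\eps_n}\|\,ds\to0$. Thus
$\sum_i\|G_i\|^2$, the integral over the last incomplete time step, and the error
made in replacing $\dot g_{\eps_n}$ by $\dot g$ all tend to zero uniformly in $t$.
This proves \eqref{denergy}, and the bound on $\Es_n(t)$ follows.
\end{proof}

\section{The convergence result}
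\label{conv}

Let $K_n$ be closed sets with $\dN\subseteq K_n\subseteq\Omb$ and
$\sup_n\hu(K_n)<\infty$. We say that $z\in\xs$ is {\it carried by} $(K_n)$ if there
are $z_n\to z$ in $\xs$ such that
$$
J_{z_n}\subseteq\Sigma_n\subseteq K_n,
$$
where $\Sigma_n$ is a union of edges of a single triangulation $\tb_n\in\ts_n$.
The next proposition is proved in Section \ref{transf}.

\begin{proposition}
\label{transfer}
Assume \eqref{regime}. Let $\zs$ be an at most countable, possibly empty, family
of functions carried by $(K_n)$, and let $K:=\dN\cup\bigcup_{z\in\zs}J_z$. Then for
every $w\in\xs$ there are $w_n\in\as_n$ such that $\nabla w_n\to\nabla w$ strongly
in $L^2(\Om;\R^2)$ and
$$
\limsup_n\hu(J_{w_n}\setminus K_n)\le\hu(J_w\setminus K).
$$
\end{proposition}

We first define the limit evolution. By Helly's theorem we may assume that the
increasing functions $\lambda_n(t):=\hu(\Gamma_n(t))$ converge pointwise to a
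function $\lambda$. Let $D\subseteq[0,1]$ be a countable dense set containing $0$
and all discontinuity points of $\lambda$.

Let $\hat u_n(t):=\max\{-M,\min\{u_n(t),M\}\}$. This function need not belong to
$\as_n$. Since $|g_n(t)|\le M$, the function $z_n(t):=\hat u_n(t)-g_n(t)$ satisfies
\begin{equation}
\label{carried}
J_{z_n(t)}\subseteq S^{g_n(t)}(u_n(t))\cup\dN\subseteq\Gamma_n(t)\cup\dN,
\end{equation}
and the middle set is a union of edges of one triangulation in $\ts_n$. By
Proposition \ref{apriori} and Theorem \ref{ambrosio}, along a subsequence
$z_n(t)\to z(t)$ in $\xs$ for all $t\in D$, with bounds independent of $t$. For
$t\notin D$ we choose $s_k\in D$ with $s_k\nearrow t$ such that $z(s_k)$ converges
in $\xs$, and call the limit $z(t)$. We set $u(t):=g(t)+z(t)$ and define
$\Gamma(t)$ by \eqref{crack}.

\begin{lemma}
\label{lower}
For all $t\in[0,1]$ we have $S^{g(t)}(u(t))\subseteq\Gamma(t)$ and
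\begin{equation}
\label{lsc}
\hu(\Gamma(t))\le\lambda(t),\qquad\|\nabla u(t)\|\le\liminf_n\|\nabla u_n(t)\|.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{carried} and Lemma \ref{union} with
$V=\R^2\setminus\dN$. The inclusion is trivial for $t\in D$, and otherwise follows
from the last assertion of that lemma with $K=\Gamma(t)\cup\dN$.

The second inequality holds for $t\in D$ because
$|\nabla\hat u_n(t)|\le|\nabla u_n(t)|$. If $t\notin D$, we test \eqref{dstab} at
time $s_k$ with $u_n(t)-g_n(t)+g_n(s_k)$ and obtain
$$
\|\nabla u_n(s_k)\|^2\le\|\nabla u_n(t)\|^2+C'\|\nabla g_n(t)-\nabla g_n(s_k)\|
+\lambda_n(t)-\lambda_n(s_k).
$$
Take the lower limit in $n$ and then in $k$. The conclusion follows because
$\nabla u(s_k)\rightharpoonup\nabla u(t)$ and $\lambda$ is continuous at $t$.
\end{proof}

\begin{lemma}
\label{strong}
For all $t\in[0,1]$ inequality \eqref{stab} holds, and
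$\nabla u_n(t)\to\nabla u(t)$ strongly in $L^2(\Om;\R^2)$. Moreover $u(0)$ has the
minimality property stated in {\rm(2)}, and $\Es_n(0)\to\Es(0)$.
\end{lemma}

\begin{proof}
We claim that for all $v\in SBV(\Om)$
\begin{equation}
\label{key}
\limsup_n\|\nabla u_n(t)\|^2\le
\|\nabla v\|^2+\hu\big(S^{g(t)}(v)\setminus\Gamma(t)\big).
\end{equation}
We may assume that the right-hand side is finite. Truncating $v$ at $\pm M$ does
not increase it, so we may also assume that $w:=v-g(t)\in\xs$. By \eqref{carried},
the functions $z(s)$ with $s\in D$, $s\le t$, are carried by
$K_n:=\Gamma_n(t)\cup\dN$. Let $w_n$ be given by Proposition \ref{transfer} for
this family $\zs$. Testing \eqref{dstab} with $g_n(t)+w_n$ proves \eqref{key}.
Together with \eqref{lsc} this gives \eqref{stab}. The choice $v=u(t)$ gives
$\|\nabla u_n(t)\|\to\|\nabla u(t)\|$.

Suppose that $z_n(t)\to\tilde z$ in $\xs$ along a subsequence, and let
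$\tilde u:=g(t)+\tilde z$. Then $\|\nabla\tilde u\|\le\|\nabla u(t)\|$. Along this
subsequence $\tilde z$ may be added to $\zs$, so \eqref{key} holds with
$\Gamma(t)\cup S^{g(t)}(\tilde u)$ in place of $\Gamma(t)$. The choice
$v=\frac12(u(t)+\tilde u)$ gives
$\|\nabla u(t)\|\le\frac12\|\nabla u(t)+\nabla\tilde u\|$, and so
$\nabla\tilde u=\nabla u(t)$ by strict convexity. By Theorem \ref{ambrosio} it
follows that $\nabla\hat u_n(t)\rightharpoonup\nabla u(t)$ along the whole
sequence. The convergence is strong, since
$\|\nabla\hat u_n(t)\|\le\|\nabla u_n(t)\|\to\|\nabla u(t)\|$. Finally
$$
\|\nabla u_n(t)-\nabla\hat u_n(t)\|^2
=\|\nabla u_n(t)\|^2-\|\nabla\hat u_n(t)\|^2\to0.
$$

At $t=0$ we repeat the proof of \eqref{key} with $K_n=\dN$ and $\zs=\emptyset$,
testing step $i=0$ of \eqref{scheme}. In view of \eqref{lsc} we get, for all
$v\in SBV(\Om)$,
$$
\Es(0)\le\liminf_n\Es_n(0)\le\limsup_n\Es_n(0)\le\|\nabla v\|^2+\hu(S^{g(0)}(v)).
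$$
For $v=u(0)$ the right-hand side equals $\Es(0)$, and the last two assertions
follow.
\end{proof}

\begin{lemma}
\label{below}
For all $t\in[0,1]$ we have
$\Es(t)\ge\Es(0)+2\int_0^t\langle\nabla u(s),\nabla\dot g(s)\rangle\,ds$.
\end{lemma}

\begin{proof}
Let $s<t$ and $G:=\nabla g(t)-\nabla g(s)$. Testing \eqref{stab} at time $s$ with
$g(s)+z(t)$ gives
\begin{equation}
\label{twotimes}
\Es(t)-\Es(s)\ge2\langle\nabla u(t),G\rangle-\|G\|^2.
\end{equation}
Testing it at time $t$ with $u(t)+\theta(z(s)-z(t))$, $\theta\in\R$, shows that
$\nabla u(t)$ is orthogonal to $\nabla z(s)-\nabla z(t)$. Hence, by
\eqref{twotimes},
$$
\|\nabla z(s)-\nabla z(t)\|^2=\|\nabla u(s)+G\|^2-\|\nabla u(t)\|^2
\le\hu(\Gamma(t))-\hu(\Gamma(s))+C'\|G\|.
$$
So the bounded map $t\mapsto\nabla u(t)\in L^2$ is continuous outside a countable
set. Now sum \eqref{twotimes} over a partition of $[0,t]$ and let its step tend to
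zero. The sum of the terms $\|G\|^2$ tends to zero by the absolute continuity of
$g$, and the other sum tends to the required integral by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (1) and (2) and the convergence of the gradients are contained in
Lemmas \ref{lower} and \ref{strong}. By \eqref{lsc}, \eqref{denergy}, dominated
convergence and Lemma \ref{below}, for every $t$
$$
\Es(t)\le\liminf_n\Es_n(t)\le\limsup_n\Es_n(t)
\le\Es(0)+2\int_0^t\langle\nabla u(s),\nabla\dot g(s)\rangle\,ds\le\Es(t).
$$
This proves \eqref{balance} and (b). Subtracting the bulk energies, we obtain
$\hu(\Gamma_n(t))\to\hu(\Gamma(t))$.
\end{proof}

\section{Transfer of jump by translations and proof of Proposition \ref{transfer}}
\label{transf}

We need two lemmas. The first approximates a function on one side of a crack. The
second provides the discrete sets that play the role of the two sides.

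Let $f\in\xs$ and $y\in\R^2$. We call a coarse triangle $T\in\rb_{\eps_n}$
{\it bad} if $\partial T+y$ meets $J_f$. Let $I^y_nf$ be zero on the bad triangles.
On any other coarse triangle, let it be the affine function with value $f(p+y)$ at
each vertex $p$. Inside $\Om$, this function jumps only on the boundaries of bad
triangles.

We say that a measurable set $A$ is {\it thin at $x$ in the direction $e\in\R^2$} if
$$
|A\cap B(x+\tau e,2\tau)|=o(\tau^2)\qquad\text{as }\tau\to0^+.
$$

\begin{lemma}
\label{shift}
Let $f\in\xs$ and $e\in\R^2$. Let $A$ be thin in the direction $-e$ at every point
of a compact, possibly empty, set $F$. Let $A_n$ be unions of triangles of
$\rb_{\eps_n}$ with $|A_n\setminus A|\to0$. Then there are $\tau_n\to0$ and
$y_n\in B(\tau_ne,\tau_n)$ such that $f_n:=I^{y_n}_nf$ satisfies
$$
\nabla f_n\to\nabla f\ \text{ strongly in }L^2(\Om;\R^2),\qquad
\limsup_n\hu(J_{f_n}\cap\inte A_n)\le C\,\hu(J_f\setminus F).
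$$
If $e$ is outward for $\spt f$, then $f_n$ has zero trace on $\partial\Om$ for $n$
large.
\end{lemma}

\begin{proof}
Fix $\tau>0$, let $Y:=B(\tau e,\tau)$, and let $n$ be so large that
$c_2\eps_n<\tau$. Denote by $L_n(\tau)$ and $N_n(\tau)$ the means over $y\in Y$ of
$$
\hu(J_{I^y_nf}\cap\inte A_n)\qquad\text{and}\qquad\|\nabla I^y_nf-\nabla f\|^2.
$$

For a Borel set $S$ and a segment $l$, the set of differences $S-l$ has area at
most $\hu(S)\hu(l)$. To see this, cover $S$ by sets $S_k$ of small diameter $d_k$,
and note that $S_k-l$ lies in a rectangle with sides $d_k$ and $\hu(l)+d_k$. Now
if $T$ is bad for $y\in Y$, then $y\in(J_f\cap(T+Y))-l$ for an edge $l$ of $T$. So
the proportion $P_T$ of those $y\in Y$ for which $T$ is bad satisfies
\begin{equation}
\label{prob}
P_T\le C\,\frac{\eps_n}{\tau^2}\,\hu\big(J_f\cap(T+Y)\big).
\end{equation}
We have $\eps_n^2\le C|T|$, and $x\in T+Y$ implies $T\subseteq B(x-\tau e,2\tau)$.
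Therefore
$$
L_n(\tau)\le3c_2\eps_n\sum_{T\subseteq A_n}P_T
\le C\int_{J_f}\frac{|A_n\cap B(x-\tau e,2\tau)|}{\tau^2}\,d\hu(x).
$$
In the upper limit as $n\to\infty$ we may replace $A_n$ by $A$. The integrand is
then at most $4\pi$, and it tends to zero on $F$ as $\tau\to0$. By dominated
convergence,
\begin{equation}
\label{meanjump}
\limsup_{\tau\to0}\,\limsup_nL_n(\tau)\le C\,\hu(J_f\setminus F).
\end{equation}

Let $x\in T$. For almost every $y$ for which $T$ is not bad, \eqref{shape} and
\eqref{slice} give
$$
|\nabla I^y_nf(x)-\nabla f(x)|^2
\le C\sum_{[p,q]}\int_0^1\big|\nabla f\big(p+s(q-p)+y\big)-\nabla f(x)\big|^2ds,
$$
where the sum runs over the edges of $T$. If $T$ is bad, the left-hand side equals
$|\nabla f(x)|^2$. We average in $y$, using the variable
$h:=p+s(q-p)+y-x\in B(\tau e,2\tau)$, and then integrate in $x$:
$$
N_n(\tau)\le\frac C{\tau^2}\int_{B(\tau e,2\tau)}\|\nabla f(\cdot+h)-\nabla f\|^2\,dh
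+\|\nabla f\|^2\max_TP_T.
$$
By \eqref{prob} and the continuity of translations in $L^2$,
\begin{equation}
\label{meangrad}
\lim_{\tau\to0}\,\limsup_nN_n(\tau)=0.
\end{equation}

If $\tau_n\to0$ slowly enough, \eqref{meanjump} and \eqref{meangrad} give
$\limsup_nL_n(\tau_n)\le C\hu(J_f\setminus F)$ and $N_n(\tau_n)\to0$. By
Chebyshev's inequality there is $y_n\in B(\tau_ne,\tau_n)$ at which both averaged
quantities are at most three times their means. Finally, if $e$ is outward for
$\spt f$, then $f(p+y_n)=0$ at all vertices $p\in\partial\Om$ for $n$ large.
\end{proof}

Let now $K_n$, $\zs$, $K$ and $w$ be as in Proposition \ref{transfer}. We may
assume that $\zs=-\zs$. Fix a small $\sigma>0$. A {\it piece} is a nonempty compact
set $F$, contained in $\Om$ or in an open side of $\Om$, together with a vector
$e$, of one of the following types.
\begin{itemize}
\item[(I)] {\it Old crack.} There are $z\in\zs$ and $0<\alpha<\beta$ such that
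every $x\in F$ belongs to $J_z$ and satisfies $z^-(x)<\alpha<\beta<z^+(x)$ and
$e\cdot\nu_z(x)\ge2$.
\item[(II)] {\it New interior crack.} $F\cap K=\emptyset$, and $F$ lies in an open
disc contained in $\Om$. In suitable orthonormal coordinates $e=(0,4)$ and $F$
lies in the graph $\{x_2=\gamma(x_1)\}$ of a $\sigma$-Lipschitz function.
\item[(III)] {\it Boundary.} $F$ lies in a side of $\Om$, $e$ is twice the inner
normal, and either $F\subseteq\dN$ or $F\cap K=\emptyset$.
\end{itemize}
At every point of $J_z$, one of $z$ and $-z$ has a positive upper trace. Taking
$\alpha,\beta,e$ rational in (I) and using rectifiability for (II), we can thus
split $\hu$-almost all of $J_w$ into countably many Borel sets whose nonempty
compact subsets are pieces. By inner regularity there are finitely many disjoint
pieces $F^1,\dots,F^m$ in $J_w$ such that
\begin{equation}
\label{rest}
\hu(R)\le\sigma,\qquad\text{where }R:=J_w\setminus(F^1\cup\dots\cup F^m).
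\end{equation}
If a piece lies in a side of $\Om$ with inner normal $\nu$, then
\begin{equation}
\label{inward}
e\cdot\nu\ge2.
\end{equation}
Indeed, in case (I) we have $\nu_z=\nu$ on $F$, because $z^+>0$ and $z$ vanishes
outside $\Om$.

A {\it discrete set} $E_n$ is a union of closed triangles of one triangulation in
$\ts_n$. We denote by $E_n^+$ the union of the coarse triangles whose interior
meets $E_n$, and by $E_n^-$ the union of those not contained in $E_n$.

\begin{lemma}
\label{cut}
Let $(F,e)$ be a piece. There are sets $A^+$ and $A^-$, thin at every point of $F$
in the directions $-e$ and $e$ respectively, with the following property. For every
small $\rho>0$ there are discrete sets $E_n$ such that
$|E_n^\pm\setminus A^\pm|\to0$ and
\begin{equation}
\label{cutlength}
\limsup_n\hu\big((F_\rho\cap\partial E_n)\setminus K_n\big)
\le(1+C\sigma)\,\hu(F\setminus K)+o_\rho,
\end{equation}
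where $o_\rho\to0$ as $\rho\to0$.
\end{lemma}

\begin{proof}
{\it Type} (I). Let $A^+:=\{z\ge\alpha\}$ and $A^-:=\{z\le\beta\}$. For $x\in F$
the disc $B(x\pm\tau e,2\tau)$ lies in the half-plane on which $z$ has the trace
$z^\pm(x)$. This gives the required thinness.

Let $z_n$, $\Sigma_n$ and $\tb_n$ be as in the definition of a carried function,
and let $Z_n:=Z(\Sigma_n)$. By \eqref{broken}, $|Z_n|\le C'\eps_n/a_n$. We divide
$\Om$ into {\it cells}: the triangles of $\tb_n$ in $Z_n$, and the remaining coarse
triangles. In the interior of each cell $z_n$ is of class $W^{1,1}$. Let $\bar z_n$
be equal on each cell to the mean of $z_n$ on that cell, and to zero outside $\Om$.
Averaging is a contraction in $L^1$ and the diameters of the cells tend to zero, so
$\bar z_n\to z$ in $L^1$.

Outside $\Sigma_n$ the two traces of $z_n$ agree, also on $\partial\Om$. There the
jump of $\bar z_n$ is at most the sum of the two traces of $|z_n-\bar z_n|$. The
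ratio of side to inradius is at most $C$ for a coarse cell, and at most $C/a_n$ for
a cell in $Z_n$. Applying \eqref{trace} to the cells that meet $F_\rho$, and then
H\"older's inequality, we get for $n$ large
\begin{equation}
\label{coarea}
\begin{split}
\int_{(F_\rho\cap J_{\bar z_n})\setminus\Sigma_n}(\bar z_n^+-\bar z_n^-)\,d\hu
&\le C\int_{F_{2\rho}}|\nabla z_n|\,dx+\frac C{a_n}\int_{Z_n}|\nabla z_n|\,dx\\
&\le C'\Big(|F_{2\rho}|^{1/2}+(\eps_n/a_n^3)^{1/2}\Big).
\end{split}
\end{equation}
For $s>0$ let $E_n(s)$ be the union of the cells on which $\bar z_n>s$. Up to
vertices, its boundary consists of the points of $J_{\bar z_n}$ where
$\bar z_n^-\le s<\bar z_n^+$. So the left-hand side of \eqref{coarea} is at least
$$
\int_\alpha^\beta\hu\big((F_\rho\cap\partial E_n(s))\setminus\Sigma_n\big)\,ds.
$$
Choose $s_n\in\,]\alpha,\beta[$ at which the integrand does not exceed its mean,
and set $E_n:=E_n(s_n)$. Since $\Sigma_n\subseteq K_n$ and $|F_{2\rho}|\to|F|=0$ as
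$\rho\to0$, \eqref{cutlength} follows from \eqref{regime}. Finally, up to sets of
zero area,
$$
E_n^+\setminus A^+\subseteq Z_n\cup\{z<\alpha<\bar z_n\},\qquad
E_n^-\setminus A^-\subseteq Z_n\cup\{\bar z_n<\beta<z\},
$$
and the areas of these sets tend to zero.

\smallskip
{\it Type} (II). Let $\phi(x):=x_2-\gamma(x_1)$ and $A^\pm:=\{\pm\phi>0\}$. For
$x\in F$ the set $A^\pm$ does not meet $B(x\mp\tau e,2\tau)$. Let
$\phi_n\in\as\mathcal F_{\eps_n}$ be the nodal interpolant of $\phi$, plus a
constant in $]0,\eps_n[$ chosen so that $\phi_n$ vanishes at no vertex. Then
$|\phi_n-\phi|\le C\eps_n$, and $|\nabla\phi_n-(0,1)|\le C\sigma$ by \eqref{shape}.
Thus $\{\phi_n=0\}$ consists of segments of slope at most $C\sigma$, and within the
disc containing $F$ it meets each vertical line at most once. If $\Pi$ is the
projection on the first axis, we obtain for $\rho$ small
$$
\hu(F_{2\rho}\cap\{\phi_n=0\})\le(1+C\sigma)\,\hu(\Pi(F_{2\rho}))
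\le(1+C\sigma)\,\hu(F)+o_\rho.
$$

On each coarse edge where $\phi_n$ changes sign, choose as knot the admissible
point closest to the zero of $\phi_n$. Moving these zeros to the knots turns
$\{\phi_n\ge0\}$ into a discrete set $E_n$. In each coarse triangle crossed by
$\{\phi_n=0\}$, the length of the boundary segment changes by at most
$2c_2a_n\eps_n$. These triangles lie in $\Omb\cap\{|\phi|\le C\eps_n\}$, so their
total area is at most $C\eps_n$ and their number is at most $C/\eps_n$. Hence the
total change in length is at most $Ca_n$, which proves \eqref{cutlength}. Since
$E_n^\pm\subseteq\Omb\cap\{\pm\phi\ge-C\eps_n\}$, we also have
$|E_n^\pm\setminus A^\pm|\to0$.

\smallskip
{\it Type} (III). Take $E_n=A^+=\Omb$ and $A^-=\emptyset$. The left-hand side of
\eqref{cutlength} is at most $\hu(F_\rho\cap\dD)$, which tends to
$\hu(F\cap\dD)=\hu(F\setminus K)$ as $\rho\to0$.
\end{proof}

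\begin{proof}[Proof of Proposition \ref{transfer}]
Let $(F^j,e^j)$ be the pieces in \eqref{rest}, and let $U^j:=(F^j)_\rho$. We fix
$\rho$ so small that the $U^j$ are disjoint, that the $m$ errors $o_\rho$ in
\eqref{cutlength} add up to at most $\sigma$, and that $U^j\cap\partial\Om$ is
either empty or contained in an open side that contains $F^j$. Take
$\varphi^j\in C^\infty_c(U^j)$ equal to $1$ near $F^j$, and set
$$
f^j:=\varphi^jw\quad(1\le j\le m),\qquad f^0:=w-\sum_{j=1}^mf^j.
$$
Then $J_{f^0}\subseteq R$, and $J_{f^j}\setminus F^j\subseteq R\cap U^j$ for
$j\ge1$.

We first treat $f^0$. Apply Lemma \ref{shift} to each function $\psi_lf^0$, with
$F=\emptyset$, $A=A_n=\Omb$ and an outward vector. Let $w^0_n$ be the sum of the
resulting functions. It is affine on the coarse triangles, it has zero trace on
$\partial\Om$ for $n$ large, and
\begin{equation}
\label{wzero}
\nabla w^0_n\to\nabla f^0\ \text{ strongly in }L^2(\Om;\R^2),\qquad
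\limsup_n\hu(J_{w^0_n})\le C\sigma.
\end{equation}

Now fix $j\ge1$, and let $A^\pm$ and $E_n$ be given by Lemma \ref{cut} for
$(F^j,e^j)$. Apply Lemma \ref{shift} twice to $f^j$ and $F^j$, with
$(\pm e^j,A^\pm,E_n^\pm)$ in place of $(e,A,A_n)$. Call the resulting functions
$f_n^\pm$, and set
$$
w^j_n:=
\begin{cases}
f_n^+&\text{on }E_n,\\
f_n^-&\text{on }\Om\setminus E_n.
\end{cases}
$$
Both $\nabla f_n^+$ and $\nabla f_n^-$ converge strongly to $\nabla f^j$, hence so
does $\nabla w^j_n$. For $n$ large, $w^j_n$ vanishes on every coarse triangle not
contained in $U^j$, because the shifts tend to zero. Moreover $f_n^-$ has zero
trace on $\partial\Om$, since $-e^j$ is outward for $\spt f^j$: this is trivial if
$U^j\subseteq\Om$, and follows from \eqref{inward} otherwise. Therefore
$$
J_{w^j_n}\subseteq(U^j\cap\partial E_n)\cup(J_{f_n^+}\cap\inte E_n^+)
\cup(J_{f_n^-}\cap\inte E_n^-),
$$
and the two lemmas give
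\begin{equation}
\label{wj}
\limsup_n\hu(J_{w^j_n}\setminus K_n)
\le(1+C\sigma)\,\hu(F^j\setminus K)+o_\rho+C\,\hu(R\cap U^j).
\end{equation}

Let $w_n:=\sum_{j=0}^mw^j_n$. On the coarse edges contained in $U^j$, choose the
knots of the discrete set used for $w^j_n$. On all other coarse edges choose the
midpoints. These choices are compatible because the $U^j$ are disjoint. For $n$
large every $w^j_n$ is affine on the triangles of the resulting triangulation, so
$w_n\in\as_n$. We have $\nabla w_n\to\nabla w$ strongly, and by \eqref{rest},
\eqref{wzero} and \eqref{wj}
$$
\limsup_n\hu(J_{w_n}\setminus K_n)\le(1+C\sigma)\,\hu(J_w\setminus K)+C\sigma.
$$
A diagonal argument as $\sigma\to0$ completes the proof.
\end{proof}

\begin{remark}
We have charged a violation of the boundary condition on the edges of the adaptive
triangulation, as in Sections 1 and 4 of \cite{GP}. The definition in Section 3 of
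\cite{GP} charges the whole coarse edge. Theorem \ref{main} also holds with that
convention. The only additional point is that \eqref{cutlength} must count in full
each coarse Dirichlet edge in $F_\rho$ that is not in $K_n$ and shares a segment
with $E_n$. This is already so, except for type (I) and edges of triangles in
$Z_n$. If a cell $Q\subseteq Z_n$ has a side on such an edge, then $z_n=0$ on that
side, and \eqref{trace} gives
$\eps_n|\bar z_n|\le Ca_n^{-1}\int_Q|\nabla z_n|\,dx$ on $Q$. So \eqref{coarea}
remains true when that side is weighted by the length of the whole coarse edge.
\end{remark}

\end{document}
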